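\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\First}{\mathrm{First}}
\newcommand{\Last}{\mathrm{Last}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Lab}{\mathrm{Lab}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{G-finite structures without reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical $\omega$-categorical counterexamples to the small index property and to reconstruction rely on an infinite profinite quotient of the automorphism group. A structure is G-finite if no open subgroup of its automorphism group has such a quotient. We show that G-finiteness implies neither property. There is a G-finite structure without algebraicity whose automorphism group is topologically simple and has the additive group of rationals as an abstract quotient. There are also two G-finite structures in finite relational signatures which have isomorphic automorphism groups, endomorphism monoids, and polymorphism clones, but which are not bi-interpretable. Both have trivial Lascar group.
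\end{abstract}

\maketitle

\section{Introduction}

The automorphisms, the endomorphisms, and the polymorphisms of a countable structure $\Gamma$ form a group $\Aut(\Gamma)$, a monoid $\End(\Gamma)$, and a clone $\Pol(\Gamma)$. Each carries the topology of pointwise convergence. Bodirsky, Pinsker, and Pongr\'acz~\cite{BPP} asked when composition determines this topology, and when homomorphisms are continuous. Their main interest was in $\omega$-categorical structures, for whose automorphism groups these questions have a long history~\cite{Truss,HHLS,Rubin}; see~\cite{Macpherson,MP} for surveys.

Some hypothesis is needed. Cherlin and Hrushovski found an $\omega$-categorical structure whose automorphism group maps continuously onto $(\Z/2\Z)^\omega$, and which therefore has non-open subgroups of index two (see~\cite{Lascar82}). Using a more complicated profinite group, Evans and Hewitt~\cite{EH} obtained $\omega$-categorical structures whose automorphism groups are isomorphic, but not as topological groups. Bodirsky, Evans, Kompatscher, and Pinsker~\cite{BEKP} extended that example to monoids and clones.

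In these examples the discontinuity is imported from an infinite profinite group. The standard hypothesis which excludes this is \emph{G-finiteness}: no open subgroup of $\Aut(\Gamma)$ maps continuously onto an infinite profinite group. This leads to two questions, which go back to the work of Lascar~\cite{Lascar82,Lascar91}; see~\cite[Section~5.2]{Macpherson}.
\begin{itemize}
\item (Automatic Continuity) Does every G-finite $\omega$-categorical structure have the small index property?
\item (Reconstruction) Is every G-finite $\omega$-categorical structure determined up to bi-interpretability by its abstract automorphism group, or at least by its abstract polymorphism clone?
\end{itemize}

We answer both questions negatively. The idea is to replace finite quotients by \emph{approximate} finite quotients. These are continuous maps into larger and larger finite abelian groups which are homomorphisms up to a bounded error. They give rise to no open subgroups of finite index, but in the limit the error disappears and they yield a homomorphism.

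\section{Three Consequences}

\subsection{Reconstruction of $\omega$-categorical structures}
Two countable $\omega$-categorical structures are first-order bi-interpretable if and only if their automorphism groups are isomorphic as topological groups~\cite{AZ}. By Theorem~\ref{thm:rec} below, the abstract polymorphism clone does not determine the bi-interpretability class even among G-finite model-complete cores in finite relational signatures.

\subsection{Subgroups of small index}
The automorphism group in Theorem~\ref{thm:sip} has as few open subgroups as one can ask for: each lies between the pointwise and the setwise stabilizer of a finite set. It has no proper non-trivial closed normal subgroup. Nevertheless it fails the small index property, it is not perfect, and it is the union of a countable chain of proper subgroups. In particular, the absence of compact quotients does not imply the small index property (compare~\cite[Question~7.3]{KS}), and a topologically simple closed oligomorphic group need not be simple.

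\subsection{Varieties and pseudovarieties}
For oligomorphic algebras, membership of a finite algebra in the generated variety and in the generated pseudovariety differ by a continuity condition~\cite{BP}. Corollary~\ref{cor:variety} shows that G-finiteness does not make this condition redundant, even for two-element algebras.

\section{Main Notions, Background, and Results}

\subsection{Groups, monoids, and clones}
Permutation groups act on countable sets. For such a group $G$ and a finite set $A$ of points, $G_A$ is the pointwise and $G_{\{A\}}$ the setwise stabilizer of $A$. The groups $G_A$ form a basis of neighborhoods of the identity. We call $G$ \emph{closed} if it is closed in the symmetric group, and we write $\overline G$ for its closure in the monoid of all unary functions. The group $G$ is \emph{oligomorphic} if it has finitely many orbits on $n$-tuples for every $n$. The closed oligomorphic groups are the automorphism groups of the countable $\omega$-categorical structures. Such a structure $\Gamma$ is a \emph{model-complete core} if $\End(\Gamma)=\overline{\Aut(\Gamma)}$.

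We say that $G$ has \emph{no algebraicity} if, for every finite $A$, all orbits of $G_A$ outside $A$ are infinite. It has the \emph{small index property} if all its subgroups of countable index are open. An \emph{isomorphism} of clones is a bijection which preserves arities, projections, and composition.

We use Fra\"iss\'e's theorem freely, as well as Neumann's lemma: a finite set of points with infinite orbits can be moved off any given finite set (see~\cite{Hodges} for both). We also use that a continuous surjective homomorphism between Polish groups is open.

\subsection{G-finiteness}

\begin{definition}\label{def:Gfinite}
A topological group is \emph{connected} if it has no proper open subgroup of finite index. A closed oligomorphic group is \emph{G-finite} if, for each of its open subgroups $U$, the intersection of the open subgroups of finite index of $U$ has finite index in $U$. An $\omega$-categorical structure is G-finite if its automorphism group is.
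\end{definition}

This is the group-theoretic definition in common use for $\omega$-categorical structures~\cite{Macpherson}. It must be distinguished from Lascar's original condition~\cite{Lascar82}. The \emph{Lascar group} of a theory is the automorphism group of a monster model, modulo the group of \emph{strong} automorphisms, which is generated by the pointwise stabilizers of small elementary submodels. Lascar requires this quotient to be finite after naming any finite set of parameters. For $\omega$-categorical structures, this amounts to Definition~\ref{def:Gfinite} together with \emph{G-compactness} over every finite set. Under that condition he recovered the topological automorphism group from the monoid of elementary self-embeddings~\cite{Lascar82,Lascar89}.

Our results show that this theorem becomes false if G-finiteness is understood as in Definition~\ref{def:Gfinite}, even for G-compact theories. They do not contradict the original theorem. Nor do they refute the form of Lascar's small index conjecture which is phrased in terms of strong automorphisms; see Section~\ref{sect:open}.

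\subsection{Earlier constructions}
The first theory which is not G-compact was built by Casanovas, Lascar, Pillay, and Ziegler~\cite{CLPZ} from finite covers of a circle. Ivanov~\cite{Ivanov06} made it one-sorted and $\omega$-categorical by placing the $n$-th circle on $n$-element sets, and later obtained a version in a finite signature~\cite{Ivanov11}. The structure in Section~\ref{sect:circles} is a variant of his. What we add is the determination of its open subgroups and the homomorphism onto $\R/\Z$. Sequences of quasimorphisms have been turned into discontinuous homomorphisms in other settings, for example for big mapping class groups~\cite{Domat}.

Circles produce a divisible quotient, whereas our counterexample to reconstruction needs a quotient of order two. For this we use coloured trees, and covers related to the two-graphs of trees~\cite{Cameron}. Labelling tuples generically is the method of Cherlin and Hrushovski. Splitting off a finite central subgroup is the strategy of~\cite{EH,BEKP}. The passage to finite signatures adapts an encoding of Hrushovski (see~\cite{Hodges,BEKP}).

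\subsection{Results}

\begin{theorem}\label{thm:sip}
There is a countable homogeneous $\omega$-categorical structure whose automorphism group $G$ has the following properties.
\begin{enumerate}
\item $G$ is transitive and has no algebraicity.
\item For every open subgroup $U$ there is a finite set $A$ with $G_A\leq U\leq G_{\{A\}}$.
\item $G_A$ is connected for every finite set $A$. In particular, $G$ is G-finite.
\item Every non-trivial normal subgroup of $G$ is dense.
\item $G$ has surjective homomorphisms onto $\R/\Z$ and onto $(\Q,+)$. In particular, $G$ does not have the small index property.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rec}
There are countable $\omega$-categorical model-complete cores $\Gamma$ and $\Delta$ in finite relational signatures with the following properties.
\begin{enumerate}
\item Both are G-finite, have connected automorphism groups, and have trivial Lascar groups.
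\item $\Aut(\Gamma)\cong\Aut(\Delta)$, $\End(\Gamma)\cong\End(\Delta)$, and $\Pol(\Gamma)\cong\Pol(\Delta)$.
\item In none of these three cases is there an isomorphism which is a homeomorphism. In particular, $\Gamma$ and $\Delta$ are not first-order bi-interpretable.
\end{enumerate}
\end{theorem}

The structures are explicit. The homomorphisms are obtained with the axiom of choice, which cannot be avoided~\cite{Lascar91}.

\section{Topological Groups}

\subsection{Connectedness}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item A closed oligomorphic group is G-finite if each of its open subgroups contains a connected open subgroup.
\item Products and continuous homomorphic images of connected groups are connected.
\item A Polish group is connected if it has a continuous homomorphism with connected kernel onto a connected Polish group.
\end{enumerate}
\end{lemma}

\begin{proof}
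An open subgroup of finite index contains every connected subgroup. For~(1), let $C\leq U$ be open subgroups with $C$ connected. By oligomorphicity $C$ has finitely many double cosets, so it lies in only finitely many subgroups. Hence $U$ has only finitely many open subgroups of finite index.

For~(2), an open subgroup of finite index in a product of connected groups contains every factor, and it contains the product of all but finitely many factors. The claim about images follows by taking preimages. For~(3), an open subgroup of finite index contains the kernel, and its image is open and of finite index.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $H$ be a permutation group. Suppose that every finite set of points is contained in a finite tuple $b$ with the following property: there is an orbit $R$ of $H$ on $Hb\times Hb$ such that for all $b_1,\dots,b_k\in Hb$ some $c\in Hb$ satisfies $(b_i,c)\in R$ for all $i\leq k$. Then $H$ is connected.
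\end{lemma}

\begin{proof}
Let $U$ be open and of finite index, and choose such a tuple $b$ whose stabilizer lies in $U$. Put $gb\sim hb$ if $gU=hU$. This is an invariant equivalence relation on $Hb$ with finitely many classes. There is an infinite sequence in $Hb$ with $(b_i,b_j)\in R$ for all $i<j$. Two of its members are equivalent, so all pairs in $R$ are equivalent. The hypothesis for $k=2$ now shows that there is only one class.
\end{proof}

Let $A$ be a finite substructure of a locally finite Fra\"iss\'e limit. A \emph{canonical amalgamation over $A$} assigns to finite extensions $B,C$ of $A$ in the age an amalgam $B\otimes C$ in the age, on their disjoint union over $A$. We require that it respects isomorphisms over $A$, and that $B'\otimes C$ is a substructure of $B\otimes C$ whenever $A\subseteq B'\subseteq B$. If there is a canonical amalgamation over $A$, then the stabilizer of $A$ is connected. Indeed, apply Lemma~\ref{lem:criterion} to a tuple $b$ enumerating a finite extension $C$ of $A$, and obtain $c$ from $B\otimes C$, where $B$ is generated by $b_1,\dots,b_k$.

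\subsection{Almost additive invariants and homomorphisms}

\begin{lemma}\label{lem:hom}
Let a monoid $M$ act on non-empty sets $Y_n$, let $V_n$ be abelian groups, and let $d_n\colon Y_n^2\to V_n$ be $M$-invariant functions. Let $N$ be a subgroup of $\prod_n V_n$ which contains all sequences
\[
\big(d_n(x_n,y_n)+d_n(y_n,w_n)-d_n(x_n,w_n)\big)_n\qquad (x_n,y_n,w_n\in Y_n).
\]
Then $r(f):=(d_n(x_n,fx_n))_n+N$ does not depend on the points $x_n\in Y_n$, and $r$ is a homomorphism from $M$ to $(\prod_nV_n)/N$.
\end{lemma}

\begin{proof}
For $x,y\in\prod_nY_n$ let $d(x,y)$ be the class of $(d_n(x_n,y_n))_n$. Then $d$ is invariant, and $d(x,w)=d(x,y)+d(y,w)$. Hence
\[
d(x,y)+d(y,fy)=d(x,fy)=d(x,fx)+d(fx,fy)=d(x,fx)+d(x,y),
\]
which proves the first claim. Moreover, $r(fg)=d(x,fx)+d(fx,fgx)=r(f)+r(g)$.
\end{proof}

\subsection{Circles and the small index property}\label{sect:circles}
Let $n\geq2$. A \emph{placement} of a finite set $S$ in $\R/n\Z$ is a map $\pi\colon S\to\R/n\Z$ whose values are pairwise distinct modulo~$1$. Its \emph{pattern} is the function
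\[
\delta(s,t):=\lfloor\pi(t)-\pi(s)\rfloor\in\Z/n\Z .
\]
Every pattern satisfies
\begin{equation}\label{eq:circle}
\delta(s,u)-\delta(s,t)-\delta(t,u)\in\{0,1\}.
\end{equation}
A map which is sufficiently close to a placement is a placement with the same pattern.

Let $L$ be the group of increasing homeomorphisms of $\R$ which commute with $x\mapsto x+1$. It acts on $\R/n\Z$ and preserves patterns. For $h\in L$ and $0\leq\lambda\leq1$, the map $h_\lambda:=(1-\lambda)\id+\lambda h$ again belongs to $L$.

\begin{lemma}\label{lem:placement}
Let $\pi,\pi'$ be placements of $S$ which have the same pattern and agree on $S_0\subseteq S$. Then $\pi'=h\circ\pi$ for some $h\in L$ such that all $h_\lambda$ fix $\pi[S_0]$ pointwise.
\end{lemma}

\begin{proof}
We may assume that $S\neq\emptyset$. Pick $o\in S$, with $o\in S_0$ if $S_0\neq\emptyset$. Choose real representatives $x_s\in[x_o,x_o+n)$ of $\pi(s)$ and $x'_s\in[x'_o,x'_o+n)$ of $\pi'(s)$, with $x_o=x'_o$ if $o\in S_0$. Then $x_s=x'_s$ for $s\in S_0$.

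The integer part of $x_s-x_o$ is determined by $\delta(o,s)$. For $s\neq t$, the fractional part of $x_s-x_o$ is smaller than that of $x_t-x_o$ if and only if $\delta(s,t)=\delta(o,t)-\delta(o,s)$. The same holds for the $x'_s$. Therefore the map $x_s+k\mapsto x'_s+k$, for $s\in S$ and $k\in\Z$, is increasing. Let $h$ be its piecewise linear extension.
\end{proof}

Write $A^{(n)}$ for the set of injective $n$-tuples from $A$. Let $\mathcal K$ be the class of finite sets $A$ equipped, for every $n\geq2$, with the pattern $\delta_n$ of some placement of $A^{(n)}$ in $\R/n\Z$. We view these as relational structures, with one $2n$-ary relation for each value of $\delta_n$. There are finitely many of each size up to isomorphism, and $\mathcal K$ is closed under substructures.

We build members of $\mathcal K$ by \emph{gluing}. Let $A_1,\dots,A_k$ be finite sets, and suppose that for each $n$ we have a map from $\bigcup_iA_i^{(n)}$ to $\R/n\Z$ which is a placement on each $A_i^{(n)}$. Extend it arbitrarily to all injective $n$-tuples from $\bigcup_iA_i$, and perturb it slightly to a placement. This gives a member of $\mathcal K$ which induces the given patterns on each $A_i$.

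If $B,C\in\mathcal K$ intersect in a common substructure $A$, then by Lemma~\ref{lem:placement} their placements can be chosen to agree on $A^{(n)}$. By gluing, $\mathcal K$ has strong amalgamation. For the rest of this section, $G$ is the automorphism group of the Fra\"iss\'e limit of $\mathcal K$. It is oligomorphic and transitive, and it has no algebraicity.

\begin{lemma}\label{lem:generate}
Let $A$ be finite and let $a,b\notin A$ be distinct. Then $G_{A\cup\{a\}}$ and $G_{A\cup\{b\}}$ generate $G_A$.
\end{lemma}

\begin{proof}
Let $U$ be the group they generate. It suffices to show that $Ua$ contains every $a'\neq a$ in the orbit $G_Aa$. For $g\in G_A$, each of the conditions $ga\in Ua$ and $gb\in Ub$ is equivalent to $g\in U$. So it is enough to find points
\[
a=a_0,\ b_1,\ a_1,\ \dots,\ b_m,\ a_m=a'
\]
such that all pairs $(a_{i-1},b_i)$ and $(a_i,b_i)$ lie in the $G_A$-orbit of $(a,b)$.

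Put $E:=A\cup\{a,b\}$ and $F:=A\cup\{a,a'\}$. For a large $m$, take new points $a_1,\dots,a_{m-1}$ and $b_1,\dots,b_m$, and put
\[
E_i:=A\cup\{a_i,b_i\},\qquad E'_i:=A\cup\{a_{i-1},b_i\}\qquad(1\leq i\leq m).
\]
For a tuple $s$ from one of these sets, let $s^*$ be the corresponding tuple from $E$. Let $j(s)$ be the largest $j$ such that $a_j$ or $b_j$ occurs in $s$, and let $j(s)=0$ if there is none.

Fix $2\leq n\leq|A|+2$ and a placement $\pi$ of $(E\cup F)^{(n)}$ with pattern $\delta_n$. Replacing $a$ by $a'$ in tuples gives a second placement of $(A\cup\{a\})^{(n)}$, which has the same pattern as $\pi$ and agrees with $\pi$ on $A^{(n)}$. Let $h\in L$ be given by Lemma~\ref{lem:placement} for these two placements. Define $\sigma:=\pi$ on $F^{(n)}$, and
\[
\sigma(s):=h_{j(s)/m}(\pi(s^*))\qquad\text{for }s\in E_i^{(n)}\cup (E_i')^{(n)} .
\]
By the choice of $h$, the two definitions agree where both apply.

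Since all $h_\lambda$ fix $\pi[A^{(n)}]$ pointwise, we have $\sigma(s)=h_{i/m}(\pi(s^*))$ for all $s\in E_i^{(n)}$. On $(E'_i)^{(n)}$ the same equation holds up to an error of at most $\|h-\id\|_\infty/m$. By compactness of $[0,1]$, the distances modulo~$1$ between distinct values of $h_\lambda\circ\pi$ have a positive lower bound which does not depend on $\lambda$. Hence, for large $m$, the map $\sigma$ is a placement on each $E_i^{(n)}$ and each $(E'_i)^{(n)}$, with the pattern of $E$.

Only finitely many $n$ are involved, so one $m$ works for all of them. Glue $F$ and the sets $E_i,E'_i$, and embed the result into the Fra\"iss\'e limit over $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sip}]
We have already seen~(1).

For~(2), call a finite set $A$ a \emph{support} of $U$ if $G_A\leq U$. Let $A,B$ be supports and $a\in A\setminus B$. Then $(A\cup B)\setminus\{a\}$ is a support. If $S\supseteq A\setminus\{a\}$ is a support with $a\notin S$, and $b\in S\setminus A$, then $(S\setminus\{b\})\cup\{a\}$ is a support too, and hence so is $S\setminus\{b\}$ by Lemma~\ref{lem:generate}. Removing the points of $B\setminus A$ one at a time, we see that $A\setminus\{a\}$ is a support. Thus $U$ has a least support $A$. For $u\in U$, the set $uA$ is a support of the same size, so $uA=A$.

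For~(3), let $U$ be open and of finite index in $G_B$, and choose $A$ as in~(2). The points of $A$ have finite $G_B$-orbits. Hence $A\subseteq B$, and $U=G_B$. Now apply Lemma~\ref{lem:basic}(1).

For~(4), let $N$ be a non-trivial normal subgroup and let $B$ be finite. Choose $A$ as in~(2) for the open subgroup $NG_B$. If $a\in A$, then $Na$ is finite and $G_a$-invariant, so $Na=\{a\}$. By transitivity and normality, $N$ would be trivial. Thus $A=\emptyset$ and $NG_B=G$.

For~(5), fix a non-principal ultrafilter $\mathcal U$ on $\{2,3,\dots\}$. The map $(k_n)_n\mapsto\lim_{\mathcal U}k_n/n$ is a surjective homomorphism from $\prod_n\Z/n\Z$ to $\R/\Z$. By~\eqref{eq:circle}, Lemma~\ref{lem:hom} applies to its kernel and the functions $\delta_n$. Hence
\[
\rho(g):=\lim_{\mathcal U}\ \delta_n(s_n,gs_n)/n
\]
is a homomorphism from $G$ to $\R/\Z$ which does not depend on the injective $n$-tuples $s_n$.

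To see that $\rho$ is surjective, let $k_n\in\Z/n\Z$ be arbitrary. We construct an automorphism $a_i\mapsto b_i$ by back-and-forth, starting with $a_1=b_1$, such that
\[
\delta_n\big((a_1,\dots,a_n),(b_1,\dots,b_n)\big)=k_n\qquad\text{for all }n\geq2 .
\]
In a forth step we are given $a_n$. Let $A:=\{b_1,\dots,b_{n-1}\}$, and let $C:=A\cup\{b_n\}$ be a copy of $\{a_1,\dots,a_n\}$, where $b_n$ is a new point. We amalgamate $C$ with $A\cup\{a_1,\dots,a_n\}$ over $A$. As $A^{(n)}$ is empty, we may rotate the placement of $C^{(n)}$ freely before gluing, and so achieve the value $k_n$. Then we realize $b_n$ in the limit. Back steps are symmetric.

Finally, $\R/\Q$ is a non-zero rational vector space, so $\R/\Z$ maps onto $\Q$. The kernel of the resulting homomorphism $G\to\Q$ is a proper subgroup of countable index. It is dense by~(4), and hence not open.
\end{proof}

\section{Topological Monoids and Clones}

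We construct a connected group with a central involution $z$ which survives in an abstract quotient of order two. The subgroup $\langle z\rangle$ is then a direct factor abstractly, but not topologically.

\subsection{Trees and their covers}
Fix $n\geq1$. Let $V_n:=(\Z/2\Z)^n$, and let $S_n\subseteq V_n$ consist of $0$ and the unit vectors $e_1,\dots,e_n$. Consider the non-empty finite trees whose vertices are coloured by elements of $S_n$. We view them as structures with a unary predicate for each colour and with the \emph{median} operation, which sends three vertices to the common vertex of the three paths between them.

A non-empty subset closed under medians is again a tree: two of its points are adjacent if no third one lies between them. An extension of a tree $A$ arises by subdividing edges of $A$ and then attaching trees at vertices. Orient the edges of $A$. Given extensions $B$ and $C$, define $B\otimes C$ as follows. On each edge of $A$, put first the subdivision points of $B$ and then those of $C$, each in their given order. Then attach the attached trees of $B$ and of $C$ disjointly. This is a canonical amalgamation over $A$. Two trees embed jointly by adding an edge between them, so the class has a Fra\"iss\'e limit $T_n$.

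A tree generated by $k$ points has at most $2k$ vertices, since all other vertices have degree at least three. Hence $\Aut(T_n)$ is oligomorphic. By canonical amalgamation, the stabilizer in $\Aut(T_n)$ of any non-empty finite set is connected.

Let $c(x,y,w)\in S_n$ be the colour of the median of $x,y,w$. For any four vertices of a tree, distinct or not, the medians of the four triples coincide in pairs. Therefore
\begin{equation}\label{eq:cocycle}
c(u,x,y)+c(u,y,w)+c(u,x,w)=c(x,y,w).
\end{equation}
Fix $o\in T_n$, put $Y_n:=T_n\times V_n$, and define
\[
d_n\big((x,v),(y,v')\big):=v+v'+c(o,x,y).
\]
We say that $(x,v)$ lies \emph{over} $x$, and we write $(x,v)+t$ for $(x,v+t)$. If $p,q,r$ lie over $x,y,w$, then~\eqref{eq:cocycle} gives
\begin{equation}\label{eq:defect}
d_n(p,q)+d_n(q,r)+d_n(p,r)=c(x,y,w)\in S_n .
\end{equation}

Let $P_n$ be the closed group of those permutations of $Y_n$ which preserve $d_n$ and induce an automorphism of $T_n$. Every $g\in\Aut(T_n)$ lifts to $P_n$: for each $t\in V_n$, the map
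\[
(x,v)\mapsto(gx,\ v+c(o,go,gx)+t)
\]
preserves $d_n$ by~\eqref{eq:cocycle}. As $V_n$ is finite, $P_n$ is oligomorphic. Since $d_n(p,q+t)=d_n(p,q)+t$, the translations $q\mapsto q+t$ are central in $P_n$. Let $z_n$ be the translation by $(1,\dots,1)$.

\begin{lemma}\label{lem:cover}
The stabilizer in $P_n$ of any finite subset of $Y_n$, including the empty set, is connected.
\end{lemma}

\begin{proof}
Let $B$ be finite and $p\in B$. A point $q$ is determined by the vertex below it together with $d_n(p,q)$. So an automorphism of $T_n$ which fixes the vertex below $p$ has exactly one lift which fixes $p$, and this lift fixes all points over fixed vertices. Hence $(P_n)_B$ is topologically isomorphic to the stabilizer in $\Aut(T_n)$ of the set of vertices below $B$, which is connected.

Now let $U\leq P_n$ be open and of finite index. It contains all point stabilizers. Let $x\neq x'$ be vertices of the same colour, let $p$ lie over $x$, and let $s\in S_n$. Choose a vertex $w$ of colour $s$ strictly between $x$ and $x'$, and a point $q$ over $w$. The substructures $\{w,x\}$ and $\{w,x'\}$ are isomorphic over $w$, so some $g\in(P_n)_q$ maps $p$ to a point over $x'$. Then $d_n(q,gp)=d_n(q,p)$, and~\eqref{eq:defect} gives $d_n(p,gp)=s$. Thus $Up$ contains every point $p'$ over $x'$ with $d_n(p,p')\in S_n$.

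Given any $p'$ over $x'$, we can choose $p$ with $d_n(p,p')=0$. It follows that $p'$ and $p'+e_i$ lie in the same $U$-orbit for all $i$. Hence all points over $x'$ lie in one $U$-orbit, and then so do all points over vertices of the same colour. Thus $U$ and $P_n$ have the same orbits on $Y_n$. Since $U$ contains a point stabilizer, $U=P_n$.
\end{proof}

\subsection{Combining the covers}

\begin{proposition}\label{prop:G}
There are a closed oligomorphic group $G$ on a countably infinite set $X$ and a central involution $z\in G$ without fixed points such that:
\begin{enumerate}
\item[(a)] $G_A$ is connected for every finite set $A$;
\item[(b)] for every finite set $A$, all orbits of $G_A$ outside $A\cup zA$ are infinite;
\item[(c)] some $G$-invariant relation $E\subseteq X^2$ contains exactly one of $(x,y)$ and $(x,zy)$, for all $x,y\in X$;
\item[(d)] some monoid homomorphism $\chi\colon\overline G\to\Z/2\Z$ satisfies $\chi(z)=1$.
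\end{enumerate}
\end{proposition}

\begin{proof}
For a set $A$ with a fixed-point-free involution $z$, let $A^{[n]}$ be the set of $n$-tuples whose entries lie in pairwise distinct $z$-orbits. Consider the finite sets $A$ of this kind, equipped with maps $\pi_n\colon A^{[n]}\to Y_n$ for $n\geq1$ such that $\pi_n(zs)=z_n\pi_n(s)$. We view them as structures with the function $z$ and with an $n$-ary relation for each element of $Y_n$. There are countably many up to isomorphism.

Fix points $o_n\in Y_n$, and a set $Y^+\subseteq Y_1$ which contains exactly one point of each $z_1$-orbit. In the disjoint union of two structures over a common substructure, label a tuple $s=(s_1,\dots,s_n)$ which lies in neither of them by $o_n$ if $\pi_1(s_1)\in Y^+$, and by $z_no_n$ otherwise. This is a canonical amalgamation. Let $(X;z,(\pi_n)_n)$ be the Fra\"iss\'e limit and $\Phi$ its automorphism group. All $\pi_n$ are surjective, and $\Phi$ satisfies~(a) and~(b).

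Let $G$ consist of the permutations $g$ of $X$ which commute with $z$ and for which there is $p\in\prod_nP_n$ with $\pi_n\circ g=p_n\circ\pi_n$ for all $n$. This $p$ is unique, and $g\mapsto p$ is a continuous homomorphism $\mu$ with kernel $\Phi$. The element $z$ belongs to $G$ and is central, and $\mu(z)=(z_n)_n$. Passing to limits, we get an action of $\overline G$ on each $Y_n$ by elements of $\overline{P_n}$, compatible with $\pi_n$. If $f\in\overline G$ is a permutation, then it acts surjectively on each $Y_n$, and so $f\in G$. Thus $G$ is closed.

For $p\in\prod_nP_n$, the structure $(X;z,(p_n\circ\pi_n)_n)$ is a Fra\"iss\'e limit of the same class. Hence the following holds.
\begin{itemize}
\item[$(*)$] Let $A\subseteq X$ be finite and closed under $z$. Every injection $f\colon A\to X$ which commutes with $z$ and satisfies $\pi_n\circ f=p_n\circ\pi_n$ on $A^{[n]}$ for all $n$ extends to some $g\in G$ with $\mu(g)=p$.
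\end{itemize}
As $A^{[n]}$ is empty for $n>|A|$ and each $P_n$ is oligomorphic, $(*)$ implies that $G$ is oligomorphic. It also implies that $\mu$ maps $G_A$ onto the product of the stabilizers in $P_n$ of the finite sets $\pi_n[A^{[n]}]$. The kernel is $\Phi_A$. So~(a) follows from Lemmas~\ref{lem:basic} and~\ref{lem:cover}. Item~(b) is inherited from $\Phi$. For~(c), let $E(x,y)$ hold if $d_1(\pi_1(x),\pi_1(y))=0$.

For~(d), let $N\leq\prod_nV_n$ be the subgroup of sequences of bounded Hamming weight. By~\eqref{eq:defect} and Lemma~\ref{lem:hom}, the formula $r(f)=(d_n(o_n,fo_n))_n+N$ defines a homomorphism on $\overline G$. The vector
\[
d_n(o_n,z_no_n)=d_n(o_n,o_n)+(1,\dots,1)
\]
has weight at least $n-1$, so $r(z)\neq0$. The target of $r$ is a vector space over $\Z/2\Z$. Let $\chi$ be the composition of $r$ with a linear functional which does not vanish on $r(z)$.
\end{proof}

\begin{corollary}\label{cor:variety}
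The variety generated by the unary algebra $(X;\overline G)$ contains a two-element algebra which is not in the pseudovariety generated by it.
\end{corollary}

\begin{proof}
Let $f\in\overline G$ act on $\Z/2\Z$ by adding $\chi(f)$. As $\overline G$ contains no constant function, this algebra satisfies all identities of $(X;\overline G)$. On a finite member of the pseudovariety the connected group $G$ acts continuously, hence trivially. But $\chi(z)=1$.
\end{proof}

\subsection{Finite signatures}
Call a closed oligomorphic group $K$ \emph{finitely related} if there are finitely many $K$-invariant relations from which every orbit of $K$ on tuples is existentially definable.

\begin{lemma}\label{lem:signature}
If $K$ is finitely related, then there is a structure in a finite relational signature whose polymorphisms are precisely the maps $(x_1,\dots,x_n)\mapsto f(x_i)$ with $f\in\overline K$ and $i\leq n$.
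\end{lemma}

\begin{proof}
Take the given relations, their complements, the relation $\neq$, and the relation defined by $x=y\vee u=v$. All the listed maps preserve them. An endomorphism preserves existential formulas, hence all orbits on tuples, and so lies in $\overline K$.

Suppose that a polymorphism $f$ depends on two arguments $i\neq j$. Choose tuples $a,b$ which differ only at $i$, and tuples $c,d$ which differ only at $j$, such that $f(a)\neq f(b)$ and $f(c)\neq f(d)$. These show that $f$ violates the last relation.
\end{proof}

\begin{proposition}\label{prop:K}
Let $G$, $X$, and $z$ be as in Proposition~\ref{prop:G}. There is a closed oligomorphic group $K$ on a disjoint union $\Omega=X\sqcup W$ such that:
\begin{enumerate}
\item the extension of $z$ by the identity on $W$ is a central element of $K$;
\item \textup{(a)}--\textup{(d)} hold with $K$ in place of $G$;
\item the orbits of $K$ on tuples from $\Omega$ are existentially definable from finitely many invariant relations, and the same holds for the action of $K$ on $\Omega/\langle z\rangle$.
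\end{enumerate}
\end{proposition}

\begin{proof}
Put $D:=X/\langle z\rangle$. Choose $G$-invariant relations $R_n\subseteq D^n$, for $n\geq1$, such that every orbit of $G$ on tuples from $D$ is a projection of some $R_n$. Regard $X$ as a homogeneous structure with the function $z$ and a relation for each $G$-orbit on tuples.

Consider finite structures $A\sqcup W$, where $A$ is a finite substructure of $X$ and $z$ fixes $W$ pointwise, with additional relations
\[
\First,\Last\subseteq W,\qquad \Next\subseteq W^2,\qquad \Lab\subseteq(W\times A/\langle z\rangle)^2 .
\]
We identify $\Lab$ with its preimage, a $4$-ary relation on $A\sqcup W$. A \emph{certificate} for a tuple $(a_1,\dots,a_n)$ from $A/\langle z\rangle$ is a tuple $(w_1,\dots,w_n)$ from $W$ such that
\[
\First(w_1),\quad \Last(w_n),\quad \Next(w_i,w_{i+1})\text{ for }i<n,\quad \Lab(w_i,a_i,w_j,a_j)\text{ for }i,j\leq n.
\]
Let $\mathcal L$ be the class of those structures, up to isomorphism, in which every $n$-tuple with a certificate lies in $R_n$.

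Suppose that finitely many such structures, with their $X$-parts inside $X$, pairwise intersect in one common substructure $B$. Their \emph{free union} over $B$ carries the structure induced by $X$ on its $X$-part, and the unions of the four additional relations. It belongs to $\mathcal L$. Indeed, any two entries of a tuple and its certificate occur together in a tuple of $\Lab$, so they all lie in one of the given structures.

By~(b) and Neumann's lemma, the $X$-parts of two extensions of $B$ can be made disjoint over $B$. So $\mathcal L$ has strong amalgamation. It has finitely many members of each size up to isomorphism, and so its Fra\"iss\'e limit is $\omega$-categorical. The $X$-part of the limit has the extension property of $X$, and we identify it with $X$. Write $\Omega=X\sqcup W$ for the limit and $K$ for its automorphism group.

Item~(1) is clear, (b) follows from strong amalgamation, and~(c) holds with the same relation $E$. Every $f\in\overline K$ restricts to an element of $\overline G$, which gives~(d).

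We prove~(a). Let $B$ be a finite substructure of $\Omega$, put $A:=B\cap X$, and let $U\leq K_B$ be open and of finite index. Choose a tuple $c$ which enumerates a finite substructure containing $B$, and whose stabilizer lies in $U$. As in Lemma~\ref{lem:criterion}, $U$ defines an invariant equivalence relation $\sim$ on $K_Bc$ with finitely many classes. We must show that there is only one.

Write $c^X$ for the subtuple of entries in $X$, and put $O:=G_Ac^X$. Call a pair $(u,v)\in O^2$ \emph{repeatable} if there are $u_0,u_1,\ldots\in O$, pairwise disjoint outside $A$, such that $(u_i,u_j)$ lies in the $G_A$-orbit of $(u,v)$ for all $i<j$. Let $\approx$ be the equivalence relation generated by the repeatable pairs.

By Ramsey's theorem, every infinite sequence in $O$ whose members are pairwise disjoint outside $A$ contains a repeatable pair. Such sequences exist by Neumann's lemma. As $G_A$ is transitive on $O$, every $\approx$-class therefore contains an infinite sequence of this kind. If there were infinitely many classes, we could choose representatives of infinitely many of them which are pairwise disjoint outside $A$. Two of these would be equivalent, a contradiction. So there are finitely many classes, and since $G_A$ is connected there is only one.

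Next, suppose that two members of $K_Bc$ form a free union over $B$ and that their $X$-parts form a repeatable pair. Taking free unions along a witnessing sequence, we find arbitrarily long sequences in $K_Bc$ all of whose increasing pairs lie in the $K_B$-orbit of the given pair. Hence the given pair lies in $\sim$.

Now let $c'\in K_Bc$ be arbitrary. There is a sequence $c^X=u_0,u_1,\dots,u_k=(c')^X$ in $O$, with $k\geq2$, in which each consecutive pair is repeatable in one of the two directions. For $i=1,\dots,k-1$ in turn, move $u_i$ by an element of $G$ which fixes $u_{i-1}$ and $u_{i+1}$. By Neumann's lemma we can arrange that $u_i$ meets the other $u_j$ only in $A$. Extend each of these $u_i$ by new $W$-points to a copy $c_i$ of $c$ over $B$. Form the free union of $c_1,\dots,c_{k-1}$ and the substructure $c\cup c'$, and embed it into $\Omega$ over $c\cup c'$. By the previous paragraph,
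\[
c\sim c_1\sim\dots\sim c_{k-1}\sim c'.
\]
This proves~(a).

For~(3), note that a tuple from $D^n$ lies in $R_n$ if and only if it has a certificate in $\Omega$. Indeed, adding $n$ new points with just the required relations to a tuple in $R_n$ creates no other certificate. So all $G$-orbits on tuples from $D$ are existentially definable from the four additional relations. By~(c), the $G$-orbit of a tuple from $X$ is determined by the orbit of its image in $D$ and by the restriction of $E$ to its entries. By homogeneity, the $K$-orbit of a tuple from $\Omega$ is determined by the $G$-orbit of its part in $X$, together with its quantifier-free type in $W$ and the four additional relations. The same holds for tuples from $D\sqcup W$, with $D$ in place of $X$.
\end{proof}

\subsection{Splitting off the centre}

\begin{lemma}\label{lem:split}
Let $K$ be as in Proposition~\ref{prop:K}. Let $K_0$ be the group which $K$ induces on $\Omega/\langle z\rangle$, and let $H:=K_0\times\Sym(2)$ act on $\Omega/\langle z\rangle\sqcup\{0,1\}$. Then $H$ is closed, oligomorphic, and finitely related, and each of its open subgroups contains a connected open subgroup. The monoids $\overline K$ and $\overline H$ are isomorphic.
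\end{lemma}

\begin{proof}
For $f\in\overline K$, let $q(f)$ be the induced map on $\Omega/\langle z\rangle$. Fix $x_0\in X$. For $x\in X$, the value $f(x)$ is determined by $f(x_0)$ and the $z$-orbit of $f(x)$, because $f$ preserves $E$ and its complement. Hence the fibres of $q$ are the sets $\{f,zf\}$.

Suppose that $q(f_k)$ converges pointwise. After replacing some $f_k$ by $zf_k$, the value $f_k(x_0)$ is eventually constant, and then $(f_k)_k$ converges. So $q[\overline K]$ is closed and equals $\overline{K_0}$. If $q(f)$ is surjective then so is $f$, and hence $K_0$ is closed in the symmetric group. Therefore $q\colon K\to K_0$ is open, and the connected groups $q[K_A]$ form a basis of open neighborhoods of the identity in $H$. The group $H$ is oligomorphic, and it is finitely related by Proposition~\ref{prop:K}(3).

Identify $\Sym(2)$ with $\Z/2\Z$. Since $\chi(zf)\neq\chi(f)$, the homomorphism $f\mapsto(q(f),\chi(f))$ is a bijection from $\overline K$ to $\overline H$.
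\end{proof}

The groups $K$ and $H$ are already a G-finite counterexample to reconstruction, since only $K$ is connected. One more step makes both groups connected and both Lascar groups trivial.

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
For $J\in\{K,H\}$, acting on a set $Z$, let $J^*:=J^\omega\rtimes\Sym(\omega)$ act on $Z\times\omega$. We call the sets $Z\times\{i\}$ \emph{blocks}. The orbit of a tuple is determined by its partition into blocks and by the $J$-orbits of the parts. So $J^*$ is closed, oligomorphic, and finitely related. Let $\Gamma$ and $\Delta$ be the structures which Lemma~\ref{lem:signature} provides for $K^*$ and $H^*$. They are model-complete cores with automorphism groups $K^*$ and $H^*$.

(1) The group $J^*$ is connected by Lemma~\ref{lem:criterion}, where $R$ consists of the pairs of tuples which meet no common block. If $C_0,\dots,C_{k-1}$ are connected open subgroups of $J$, then
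\[
C_0\times\dots\times C_{k-1}\times\big(J^{\omega\setminus k}\rtimes\Sym(\omega\setminus k)\big)
\]
is a connected open subgroup of $J^*$. These subgroups form a basis at the identity, so $J^*$ is G-finite by Lemma~\ref{lem:basic}. In a monster model, too, the type of a tuple is determined by its partition into blocks and the types of the parts. Hence two small tuples of the same type have the same type over any small elementary submodel which lies in other blocks. It follows that the Lascar group is trivial.

(2) The monoid $\overline{J^*}$ consists of the maps $(x,i)\mapsto(f_i(x),\tau(i))$, where $f_i\in\overline J$ and $\tau\colon\omega\to\omega$ is injective. Applying the isomorphism of Lemma~\ref{lem:split} to each $f_i$ gives an isomorphism $\xi\colon\End(\Gamma)\to\End(\Delta)$. It restricts to an isomorphism of the groups of invertible elements. No endomorphism is constant, so each polymorphism has a unique representation as in Lemma~\ref{lem:signature}. Thus $f(x_i)\mapsto\xi(f)(x_i)$ is an isomorphism of the polymorphism clones.

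(3) A topological isomorphism of the monoids or of the clones would restrict to one between $K^*$ and $H^*$. In $H^*$, the compact normal subgroup $\Sym(2)^\omega$ has centralizer $H^\omega$, which is not connected. We show that in $K^*$ the centralizer of every compact normal subgroup $C$ is connected.

Let $p=(x,i)$ be a point. The orbit $Cp$ is finite and invariant under the connected group $K^*_p$, which therefore fixes it pointwise. By~(b), $Cp\subseteq\{(x,i),(zx,i)\}$. By~(c), an element of $K$ which sends every point $x$ to $x$ or $zx$ is the identity or $z$. Hence $C\leq\langle z\rangle^\omega$, and the centralizer of $C$ is a closed normal subgroup containing $K^\omega$. Since $\Sym(\omega)$ has no proper non-trivial closed normal subgroup, the centralizer is $K^\omega$ or $K^*$. Both are connected.

So $K^*$ and $H^*$ are not topologically isomorphic, and $\Gamma$ and $\Delta$ are not bi-interpretable by~\cite{AZ}.
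\end{proof}

\section{Open Problems}\label{sect:open}

Two central problems are not settled by our examples. In our applications of Lemma~\ref{lem:hom} the base points may be taken in an elementary extension, so the resulting homomorphisms vanish on strong automorphisms. They therefore say nothing about the following form of Lascar's conjecture (see~\cite{Lascar91,Lascar02}).

\begin{question}
Let $\Gamma$ be $\omega$-categorical, and suppose that its Lascar group over every finite set is finite. Does $\Aut(\Gamma)$ have the small index property?
\end{question}

The groups in Theorem~\ref{thm:rec} differ by the position of a compact normal subgroup, and a group without algebraicity has no non-trivial subgroup of this kind. So Rubin's problem~\cite{Rubin} remains.

\begin{question}
If two $\omega$-categorical structures without algebraicity have isomorphic automorphism groups, are these groups isomorphic as permutation groups?
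\end{question}

\begin{thebibliography}{BEKP18}

\bibitem[AZ86]{AZ}
G.~Ahlbrandt and M.~Ziegler.
Quasi finitely axiomatizable totally categorical theories.
\emph{Annals of Pure and Applied Logic}, 30:63--82, 1986.

\bibitem[BEKP18]{BEKP}
M.~Bodirsky, D.~Evans, M.~Kompatscher, and M.~Pinsker.
A counterexample to the reconstruction of $\omega$-categorical structures from their endomorphism monoid.
\emph{Israel Journal of Mathematics}, 224:57--82, 2018.

\bibitem[BP15]{BP}
M.~Bodirsky and M.~Pinsker.
Topological Birkhoff.
\emph{Transactions of the American Mathematical Society}, 367, 2015.

\bibitem[BPP17]{BPP}
M.~Bodirsky, M.~Pinsker, and A.~Pongr\'acz.
Reconstructing the topology of clones.
\emph{Transactions of the American Mathematical Society}, 369, 2017. arXiv:1312.7699.

\bibitem[Cam94]{Cameron}
P.~J. Cameron.
Two-graphs and trees.
\emph{Discrete Mathematics}, 127, 1994.

\bibitem[CLPZ01]{CLPZ}
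E.~Casanovas, D.~Lascar, A.~Pillay, and M.~Ziegler.
Galois groups of first order theories.
\emph{Journal of Mathematical Logic}, 1, 2001.

\bibitem[Dom22]{Domat}
G.~Domat.
Big pure mapping class groups are never perfect. With an appendix joint with R.~Dickmann.
\emph{Mathematical Research Letters}, 29, 2022.

\bibitem[EH90]{EH}
D.~M. Evans and P.~R. Hewitt.
Counterexamples to a conjecture on relative categoricity.
\emph{Annals of Pure and Applied Logic}, 46, 1990.

\bibitem[HHLS93]{HHLS}
W.~Hodges, I.~Hodkinson, D.~Lascar, and S.~Shelah.
The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph.
\emph{Journal of the London Mathematical Society}, 48:204--218, 1993.

\bibitem[Hod93]{Hodges}
W.~Hodges.
\emph{Model Theory}.
Cambridge University Press, 1993.

\bibitem[Iva06]{Ivanov06}
A.~Ivanov.
An $\aleph_0$-categorical theory which is not G-compact and does not have AZ-enumerations.
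arXiv:math/0602126, 2006.

\bibitem[Iva11]{Ivanov11}
A.~Ivanov.
Complexity of countable categoricity in finite languages.
arXiv:1101.3792, 2011.

\bibitem[KS17]{KS}
I.~Kaplan and P.~Simon.
Automorphism groups of finite topological rank.
arXiv:1709.01918, 2017.

\bibitem[Las82]{Lascar82}
D.~Lascar.
On the category of models of a complete theory.
\emph{Journal of Symbolic Logic}, 47, 1982.

\bibitem[Las89]{Lascar89}
D.~Lascar.
Le demi-groupe des endomorphismes d'une structure $\aleph_0$-cat\'egorique.
In \emph{Actes de la Journ\'ee Alg\`ebre Ordonn\'ee (Le Mans, 1987)}, pages 33--43, 1989.

\bibitem[Las91]{Lascar91}
D.~Lascar.
Autour de la propri\'et\'e du petit indice.
\emph{Proceedings of the London Mathematical Society}, 62, 1991.

\bibitem[Las02]{Lascar02}
D.~Lascar.
Automorphism groups of saturated structures; a review.
In \emph{Proceedings of the International Congress of Mathematicians, Beijing}, 2002. arXiv:math/0304205.

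\bibitem[Mac11]{Macpherson}
D.~Macpherson.
A survey of homogeneous structures.
\emph{Discrete Mathematics}, 311:1599--1634, 2011.

\bibitem[MP25]{MP}
P.~Marimon and M.~Pinsker.
A guide to topological reconstruction on endomorphism monoids and polymorphism clones.
arXiv:2512.01086, 2025.

\bibitem[Rub94]{Rubin}
M.~Rubin.
On the reconstruction of $\aleph_0$-categorical structures from their automorphism groups.
\emph{Proceedings of the London Mathematical Society}, 69, 1994.

\bibitem[Tru89]{Truss}
J.~K. Truss.
Infinite permutation groups II. Subgroups of small index.
\emph{Journal of Algebra}, 120, 1989.

\end{thebibliography}

\end{document}
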